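\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\Wsp}{W_{\mathrm{sp}}}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}

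\begin{document}

\title[Exact $2$-class groups]{Exact $2$-class groups of number fields with prescribed completions and Conner's question on Witt equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We produce number fields of given degree, with given completions at finitely many places, whose class groups have exactly known $2$-rank or $2$-part. In every odd degree $n\ge5$ and every signature, infinitely many $S_n$-fields have $2$-class group $\Z/2\Z$. In every even degree $n\ge6$, the $2$-ranks compatible with the given completions are precisely those allowed by genus theory. As an application we answer a question of Conner in all degrees: a Witt equivalence class of number fields contains a field of odd class number if and only if it does not satisfy his level condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a number field $K$, write $C_K$ for the class group, $C_K[2^\infty]$ for its Sylow $2$-subgroup (the \emph{$2$-class group}), and $\rk_2C_K$ for the dimension of $C_K/2C_K$. An extension of degree $n$ is an \emph{$S_n$-extension} if its normal closure has group $S_n$. An $S_n$-extension of $\Q$ is an \emph{$S_n$-field}.

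This paper is about finding fields of a given degree for which these invariants are known exactly. Lower bounds come from writing down unramified extensions, and the difficulty is to show that there are no others.

For odd $n\ge3$, the heuristics of Cohen--Lenstra--Martinet and Malle \cite{CM,Malle} predict that every finite abelian $2$-group is the $2$-class group of infinitely many $S_n$-fields of each signature. For the trivial group this was proved by Bhargava \cite{Bh} when $n=3$ and by Ho--Shankar--Varma \cite{HSV} in general. Recently Bhargava--Shankar--Siad--Swaminathan \cite{BSSS} showed that infinitely many totally real cubic fields have $2$-rank exactly $1$. Our first result (Theorem \ref{thm:odd}) holds in all odd degrees and over all base fields, and it determines the group as well as the rank.

\begin{introtheorem}
Let $F$ be a number field and $n\ge3$ odd. Among the $S_n$-extensions $K/F$ with prescribed completions at finitely many places, infinitely many have $C_K[2^\infty]\simeq C_F[2^\infty]$, and infinitely many have $\rk_2C_K=\rk_2C_F+1$. Unless $K$ is prescribed to be a complex cubic field, infinitely many have
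$$C_K[2^\infty]\simeq C_F[2^\infty]\times\Z/2\Z .$$
\end{introtheorem}

Thus the prediction holds for the group $\Z/2\Z$, except possibly for complex cubic fields. Iterating the theorem, every group $(\Z/2\Z)^r$ is the $2$-class group of infinitely many fields of odd degree (Corollary \ref{cor:tower}), although for $r\ge2$ the fields obtained are not $S_n$-fields.

In even degree, Siad \cite{Siad} found infinitely many $S_n$-fields of each signature with odd class number. Here prescribing completions may force unramified extensions $K(\sqrt a)$ with $a\in\Q$. These give a lower bound $\gamma$ for the $2$-rank (Definition \ref{def:spec}), and our second result (Theorems \ref{thm:even} and \ref{thm:groups}) shows that there is no other constraint.

\begin{introtheorem}
For even $n\ge6$, the $2$-ranks of the class groups of the $S_n$-fields with prescribed completions at finitely many places are exactly the integers $\ge\gamma$, and each occurs infinitely often. For even $n\ge4$, every finite abelian $2$-group of exponent dividing $n$ is the $2$-class group of infinitely many $S_n$-fields of each signature.
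\end{introtheorem}

Two fields are \emph{Witt equivalent} if their Witt rings are isomorphic, and the \emph{level} of a field is the least number of squares with sum $-1$. A number field $K$ satisfies \emph{Conner's level condition} if it has level $2$ while all its dyadic completions have level $1$. This depends only on the Witt equivalence class of $K$. It makes $K(\sqrt{-1})/K$ an unramified quadratic extension, so every field in such a class has even class number. Conner asked whether this is the only obstruction to finding a field of odd class number in a Witt equivalence class; see \cite{Sz3} for this circle of problems. The answer was found by computation to be affirmative in degree $4$ by Jakubec--Marko--Szymiczek \cite{JMS}, and in degrees at most $6$ by Koprowski--Czoga{\l}a \cite{KC}. We settle the question in all degrees (Theorem \ref{thm:witt}).

\begin{introtheorem}
The least $2$-rank of the class group of a field in a given Witt equivalence class of number fields is $1$ if the class satisfies Conner's level condition, and $0$ otherwise.
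\end{introtheorem}

The fields in \cite{HSV,Siad} do not suffice for this. Their rings of integers are defined by binary forms, and so have, for instance, at most three dyadic primes of residue degree one. Odd class number with arbitrary completions was known for cubic fields \cite{BV}, and odd relative class number for cubic extensions \cite{BSW1}.

The proofs use Bhargava's method of bounding a first moment by counting orbits. We use the representations studied for hyperelliptic Jacobians by Bhargava--Gross \cite{BG}, Shankar--Wang \cite{SW} and A.~N.~Shankar \cite{AS}. The idea of obtaining an exact rank from a first moment, in a family that has one unramified extension built in, is taken from \cite{BSSS}. The orders we use need not be maximal at the prescribed places, and Hilbert reciprocity then saves a factor of $2$ that is needed in low degree. We count adelically, in such a way that a single estimate controls both the unwanted unramified extensions and the failure of maximality at large primes. No counting theorem or squarefree sieve is quoted. The main external inputs are reduction theory and the Tamagawa number of $\SO_n$.

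\subsection*{Organization}
Section \ref{sec:unram} fixes notation for unramified square classes. Section \ref{sec:orbits} relates square classes to orbits and lattices. Section \ref{sec:mean} proves a mean value theorem, from which the main existence theorem is deduced in Section \ref{sec:main}. The results stated above are derived in Sections \ref{sec:groups} and \ref{sec:witt}. Appendix \ref{app} contains two elementary inequalities used in Section \ref{sec:mean}.

\section{Unramified square classes}\label{sec:unram}

Throughout, $F$ is a number field of degree $d$ and $n\ge3$. A finite place $v$ has valuation ring $\OO_v$, uniformizer $\varpi$ and residue field of order $q_v$. It is \emph{odd} if $q_v$ is odd.

\begin{definition}
Let $L$ be an \'etale $F_v$-algebra. An element $\alpha\in L^*$ is \emph{unramified} if adjoining $\sqrt\alpha$ to each factor of $L$ gives an unramified extension (a trivial one if $v$ is archimedean). Let $U(L)\subseteq L^*/L^{*2}$ be the group of unramified classes whose norm to $F_v$ is a square. We call $L$ \emph{evenly ramified} if $v$ is finite and every factor has even ramification index.
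\end{definition}

At an odd place, the unramified elements are those of even valuation in every factor.

\begin{lemma}\label{lem:U}
Suppose $L$ has $m$ factors. Then $\#U(L)$ is $1$ if $v$ is archimedean, $2^m$ if $L$ is evenly ramified, and $2^{m-1}$ otherwise.
\end{lemma}

\begin{proof}
Let $v$ be finite. A factor $L_i$ with ramification index $e_i$ has a unique nontrivial unramified class $\Delta_i$. For $a\in F_v^*$ the Hilbert symbols satisfy $(\Nm\Delta_i,a)_{F_v}=(\Delta_i,a)_{L_i}=(-1)^{e_iv(a)}$. So $\Nm\Delta_i$ is unramified, and it is a square exactly when $e_i$ is even.
\end{proof}

\begin{definition}\label{def:spec}
A \emph{local specification} $\LL=(L_v)_{v\in S_0}$ consists of a finite set $S_0$ of places of $F$, containing the archimedean and dyadic places, and an \'etale $F_v$-algebra $L_v$ of degree $n$ for each $v\in S_0$. An extension $K/F$ \emph{realizes} $\LL$ if $K\otimes F_v\simeq L_v$ for $v\in S_0$. Let $m_v$ be the number of factors of $L_v$, and put
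$$u=\sum_{v\mid\infty}(m_v-1)\ge1,\qquad \nu=\#\{v\in S_0: L_v\text{ is evenly ramified}\}.$$
For even $n$, the \emph{genus group} $\Gamma$ is the group of $a\in F^*/F^{*2}$ that are unramified in $L_v$ for $v\in S_0$ and have even valuation at all $v\notin S_0$. For odd $n$ we put $\Gamma=1$. Write $\#\Gamma=2^\gamma$.
\end{definition}

Adding to $S_0$ a place with an unramified algebra changes none of $u,\nu,\Gamma$. We use this to complete any finite list of prescribed completions to a local specification, after choosing the archimedean and dyadic ones if necessary.

Let $H(K)\subseteq K^*/K^{*2}$ be the group of classes unramified at all places, that is, the kernel of the $2$-Selmer signature map of \cite[\S4]{DV}. By class field theory $H(K)\simeq\Hom(C_K,\pm1)$, and the norm $H(K)\to H(F)$ is dual to the map $C_F\to C_K$. Put
$$H(K/F)=\ker\bigl(\Nm:H(K)\to H(F)\bigr).$$
If $n$ is odd and $C^-$ is the kernel of the norm on $C_K[2^\infty]$, then
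\begin{equation}\label{eq:split}
C_K[2^\infty]\simeq C_F[2^\infty]\times C^-,\qquad H(K/F)\simeq\Hom(C^-,\pm1).
\end{equation}
An $S_n$-extension has no quadratic subextension. So if it realizes $\LL$, then $\Gamma$ embeds in $H(K/F)$.

\section{Orbits and lattices}\label{sec:orbits}

Let $k$ be $F$ or a completion of $F$. Let $f\in k[x]$ be monic and separable of degree $n$, and write $L=k[x]/(f)=k[\theta]$. For $\alpha\in L^*$, let $W_\alpha$ be the space $L$ with the symmetric bilinear form
$$\langle y,z\rangle=\Tr\bigl(\alpha yz/f'(\theta)\bigr).$$
These are all the nondegenerate symmetric forms on $L$ for which $\theta$ is self-adjoint. By Euler's formulas, $\Tr(\theta^j/f'(\theta))$ is $0$ for $0\le j\le n-2$ and $1$ for $j=n-1$. Hence
\begin{equation}\label{eq:euler}
\Tr\bigl(\alpha\theta^j/f'(\theta)\bigr)=0\ \text{ for }0\le j\le n-2\quad\Longleftrightarrow\quad\alpha\in k,
\end{equation}
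and $\det W_\alpha=\delta\Nm\alpha$, where $\delta=(-1)^{n(n-1)/2}$.

Let $\Wsp$ be the space of dimension $n$, determinant $\delta$ and Witt index $\lfloor n/2\rfloor$. We have $W_\alpha\simeq\Wsp$ in each of the following cases:
\begin{equation}\label{eq:sp}
\alpha=1;\qquad \alpha\in k^*\text{ and $n$ is even};\qquad \alpha=\theta,\ \Nm\theta\in k^{*2}\text{ and $n$ is odd}.
\end{equation}
Indeed, in each case the $\theta^j$ with $0\le j<\lfloor n/2\rfloor$ span a totally isotropic subspace.

\subsection*{Unimodular lattices}
At an odd place, a unimodular lattice is determined up to isometry by its rank and determinant \cite[92:1]{OM}. So a space of determinant $\delta$ that contains one is isometric to $\Wsp$. Since such a lattice admits a reflection, the special orthogonal group is transitive on the unimodular lattices in the space.

\begin{lemma}\label{lem:lattice}
Let $v$ be odd, $f\in\OO_v[x]$ and $R=\OO_v[\theta]$.
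\begin{enumerate}
\item[(a)] If $\alpha\in R^*$, then $R$ is a unimodular lattice in $W_\alpha$.
\item[(b)] If $R$ is not the maximal order, then $W_1$ contains a $\theta$-stable unimodular lattice $I\ne R$.
\item[(c)] If $\theta\in L^*$ and $W_{\alpha\theta}$ contains a unimodular lattice, then every $\theta$-stable unimodular lattice of $W_\alpha$ is contained in a unimodular lattice of $W_{\alpha\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Euler's formulas.

For (b), choose a noninvertible maximal ideal $\mathfrak m$ of $R$. Its dual lattice in $W_1$ is $R'=(R:\mathfrak m)$, and $\mathfrak mR'=\mathfrak m$. Since $R'/R$ is dual to $R/\mathfrak m$, the quotient $R'/\mathfrak m$ is a plane over the field $R/\mathfrak m$. The form induces a nondegenerate pairing on it with values in $\varpi^{-1}\OO_v/\OO_v$, for which $R/\mathfrak m$ acts by self-adjoint maps. This pairing is therefore the trace of a nondegenerate symmetric $R/\mathfrak m$-bilinear form. The line $R/\mathfrak m$ is isotropic. As the characteristic is odd, there is a second isotropic line $I/\mathfrak m$, and then $I$ is self-dual.

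In (c), the given lattice is integral in $W_{\alpha\theta}$, so it lies in a maximal integral lattice. All maximal integral lattices in a space are isometric \cite[91:2]{OM}, and a unimodular lattice is maximal.
\end{proof}

\subsection*{Two representations}
Fix a quadratic space $W$ over $F$ of dimension $n$ and determinant $\delta$. We treat two cases in parallel. In each there is a group $\tG$ with identity component $G$ of index $2$, a representation $V$, and an invariant map $\pi$ from $V$ to an affine $n$-space $B$.

\smallskip
\emph{Case A.} Here $\tG=\mathrm O(W)$ acts by conjugation on the space $V$ of self-adjoint operators. For $w\in V$ put $T=w$. A point $b=(a_1,\dots,a_n)\in B$ determines $f=x^n+a_1x^{n-1}+\dots+a_n$, and $\pi(w)$ is given by the characteristic polynomial of $T$.

\smallskip
\emph{Case D} ($n$ odd). Here $\tG=\{(g',g'')\in\mathrm O(W)^2:\det g'=\det g''\}$ acts on $V=\mathrm{End}(W)$ by $w\mapsto g''wg'^{-1}$. Put $T=w^*w$. A point $b=(a_1,\dots,a_{n-1},c)\in B$ determines
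$$f=x^n+a_1x^{n-1}+\dots+a_{n-1}x-c^2,$$
so that $\Nm\theta=c^2$. The point $\pi(w)$ is given by the characteristic polynomial of $T$ and by $c=\det w$.

\smallskip
In both cases the degrees of the coordinates of $\pi$ add up to $N=\dim V=\dim G+n$. Let $B^\circ$ be the locus where $f$ is separable and, in Case D, $c\ne0$. If $w\in V(k)$ lies over $B^\circ$, a cyclic vector for $T$ identifies $(W,T)$ with some $(W_\alpha,\theta)$. The element $\alpha\in L^*/L^{*2}$ is well defined, and we call it the \emph{class} of $w$.

\begin{lemma}\label{lem:orbits}
Let $b\in B^\circ(k)$. The class gives a bijection from the $\tG(k)$-orbits over $b$ to the set of $\alpha\in L^*/L^{*2}$ with $W_\alpha\simeq W\otimes k$ and, in Case D, $W_{\alpha\theta}\simeq W\otimes k$. The stabilizers are isomorphic to $\mu_2(L)$.
\end{lemma}

\begin{proof}
The $L$-linear isometries $W_\alpha\to W_\beta$ are the multiplications by the $e\in L^*$ with $\alpha=\beta e^2$. This proves Case A.

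In Case D, the identity $\langle wy,wz\rangle=\langle y,Tz\rangle$ shows that $w$ is an isometry from $W_{\alpha\theta}$ to $W\otimes k$. Conversely, isometries $\iota':W_\alpha\to W\otimes k$ and $\iota'':W_{\alpha\theta}\to W\otimes k$ give the point $w=\pm\iota''\iota'^{-1}$, with the sign chosen so that $\det w=c$. Suppose $w_1,w_2$ lie over $b$ and $g'\in\mathrm O(W)(k)$ conjugates $T_1$ to $T_2$. Then $g''=w_2g'w_1^{-1}$ is the unique element for which $(g',g'')\in\tG(k)$ carries $w_1$ to $w_2$.
\end{proof}

Fix invariant top forms over $F$ on $G$, $V$ and $B$. Fix Haar measures on the $F_v$ that give almost all $\OO_v$ volume $1$ and give $\A/F$ volume $1$, where $\A$ is the ring of adeles. These choices determine measures on the local and adelic points of $G$, $V$ and $B$, and on $\tG(F_v)$.

\begin{lemma}\label{lem:jac}
The map $\pi$ is smooth over $B^\circ$. There is a constant $J\in F^*$ such that, for every $v$ and every local analytic section $b\mapsto w(b)$ of $\pi$ over $B^\circ(F_v)$, the map $(g,b)\mapsto g\,w(b)$, with $g\in\tG(F_v)$, has Jacobian of absolute value $|J|_v$.
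\end{lemma}

\begin{proof}
Over $\overline F$, every point over $B^\circ$ is $G$-conjugate to a diagonal matrix $w=\mathrm{diag}(t_i)$ in a fixed orthonormal basis. Let $\Pi=\prod_{i<j}(t_i-t_j)$ in Case A, and $\Pi=\prod_{i<j}(t_i^2-t_j^2)$ in Case D. The derivative of the orbit map at $w$ carries $\mathrm{Lie}(G)$ onto the elements of $V$ with zero diagonal, with determinant a nonzero constant times $\Pi$. The restriction of $\pi$ to the diagonal matrices also has Jacobian a nonzero constant times $\Pi$. So $0\to\mathrm{Lie}(G)\to V\to T_{\pi(w)}B\to0$ is exact, and its determinant is a nonzero constant $J$. This constant is defined over $F$, and up to sign it is the Jacobian in question.
\end{proof}

\begin{remark}
Versions of Lemmas \ref{lem:orbits} and \ref{lem:jac} for split $W$ are in \cite{BG,SW,AS}. The use of an extra lattice to detect a nonmaximal order, as in Lemma \ref{lem:lattice}(b), is the idea behind the squarefree sieve of Bhargava--Shankar--Wang \cite{BSW3}, which Oller \cite{Ol} extended to other representations and to number fields.
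\end{remark}

\section{A mean value theorem}\label{sec:mean}

Let $r$ be the Witt index of $W$. Choose a basis $e_1,\dots,e_n$ in which $(e_i,e_{n+1-i})$, for $i\le r$, are mutually orthogonal hyperbolic pairs and the remaining vectors span their orthogonal complement. Put $\Lambda_v=\bigoplus\OO_ve_i$, and let $V(\OO_v)$ and $G(\OO_v)$ consist of the elements preserving $\Lambda_v$. Call $w\in V(F)$ \emph{irreducible} if its polynomial $f$ is irreducible.

\begin{definition}
Let $S_1$ be a finite set of places containing the archimedean ones, let $w\in V(F)$ be irreducible, and let $g\in G(\A)$. In Case A, the pair $(w,g)$ is \emph{$S_1$-cyclic} if there are $a\in F^*$ and an isometry $W_a\to W$ that carries $\theta$ to $w$ and carries $\OO_v[\theta]$ onto $g_v\Lambda_v$ for all $v\notin S_1$. In Case D, it is $S_1$-cyclic if the same holds for $(w^*w,g')$ or for $(ww^*,g'')$.
\end{definition}

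This property is invariant under the diagonal action of $\tG(F)$ on operators and lattices. A real number $X>0$ acts on $V(\A)$ by scaling the archimedean components, and on $B(\A)$ by the weighted scaling for which $\pi(Xw)=X\pi(w)$. A \emph{test function} on $V(\A)$ is a product of a continuous function at infinity and a locally constant function at the finite places, both nonnegative with compact support.

The Tamagawa number $\tau=\vol(G(F)\backslash G(\A))$ is $2$ in Case A and $4$ in Case D, because $\SO(W)$ has Tamagawa number $2$ for $n\ge3$ \cite{Weil}.

\begin{proposition}\label{prop:mean}
Let $\Phi$ be a test function and $\eta>0$. For all sufficiently large finite sets $S_1$,
$$\limsup_{X\to\infty}X^{-dN}\int_{G(F)\backslash G(\A)}\ \sideset{}{'}\sum_{w}\Phi(X^{-1}g^{-1}w)\,dg\ \le\ \tau\int_{V(\A)}\Phi+\eta,$$
where the sum is over the irreducible $w\in V(F)$ for which $(w,g)$ is not $S_1$-cyclic.
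\end{proposition}

\begin{proof}
Write $\varphi_X(g)$ for the sum multiplied by $X^{-dN}$. If we sum over all of $V(F)$ instead, we obtain a Riemann sum that is locally bounded in $g$, uniformly for $X\ge1$, and tends to $\int\Phi$. So any compact subset of $G(F)\backslash G(\A)$ contributes at most $\tau\int\Phi$ in the limit. We must bound the contribution of its complement.

Let $A^+$ consist of the matrices $t=\mathrm{diag}(e^{x_1},\dots,e^{x_n})$, placed at every archimedean place, where
$$x_1\ge\dots\ge x_n,\qquad x_{n+1-i}=-x_i,\qquad x_i=0\ \text{ for } r<i\le n-r.$$
In Case D, take pairs of such matrices, with parameters $x$ for $g'$ and $y$ for $g''$. Write $z_+=\max(z,0)$, and let $\mu(t)=\sum_{i<j}(x_i+x_j)_+$, plus the same sum for $y$ in Case D. This is the sum of the positive roots. By reduction theory \cite[I.2.1]{MW}, there is a compact set $\Omega\subseteq G(\A)$ such that every measurable $\varphi\ge0$ satisfies
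\begin{equation}\label{eq:siegel}
\int_{G(F)\backslash G(\A)}\varphi\ \ll\ \int_{A^+}\sup_{\omega\in\Omega}\varphi(t\omega)\,e^{-d\mu(t)}\,dt .
\end{equation}
(If $n=2r$, one adds the same integral with $e_r$ and $e_{r+1}$ interchanged. It is treated identically.)

Suppose that $g=t\omega$, that $w$ is irreducible, and that $\Phi(X^{-1}g^{-1}w)\ne0$. The matrix entries of $w$ lie in a fixed fractional ideal. Put $\ell=\log X+c_0$ for a large constant $c_0$, and let $W^{(j)}$ be the span of $e_1,\dots,e_j$.

In Case A, all conjugates of $w_{ij}$ are $O(Xe^{x_i-x_j})$, so $w_{ij}=0$ if $x_j-x_i>\ell$. No $W^{(j)}$ with $0<j<n$ is $T$-stable, and therefore
\begin{equation}\label{eq:conA}
x_j-x_{j+1}\le\ell\qquad(1\le j<n).
\end{equation}

In Case D, in the same way, $w_{ij}=0$ if $x_j-y_i>\ell$, and $(w^*)_{ij}=0$ if $y_j-x_i>\ell$. In particular $T_{ij}=0$ if $x_j-x_i>2\ell$. Writing $n=2s+1$, we obtain
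\begin{equation}\label{eq:conD}
|x_j-y_j|\le\ell,\qquad x_j-x_{j+1}\le2\ell,\qquad y_j-y_{j+1}\le2\ell,\qquad\min(x_s,y_s)\le\ell .
\end{equation}
The first inequality holds because neither $w$ nor $w^*$ maps $W^{(j)}$ into $W^{(j-1)}$. The next two hold because $w^*w$ and $ww^*$ have no proper nonzero stable subspace. If the last failed, both $w$ and $w^*$ would preserve $W^{(s)}$.

The weights $\beta$ of $t$ on $V$ are the $x_i+x_j$ with $i\le j$ in Case A, and the $y_i-x_j$ in Case D. They are symmetric about $0$, so the number of possible $w$ is
$$\ll\prod_\beta\max(1,Xe^\beta)^d\ll X^{dN}\exp\Bigl(d\sum_\beta(\beta-\ell)_+\Bigr).$$
Thus $\varphi_X(t\omega)e^{-d\mu(t)}\ll e^{d\EE}$, where $\EE=\sum_\beta(\beta-\ell)_+-\mu(t)$. By Lemmas \ref{lem:A} and \ref{lem:D}, the constraints \eqref{eq:conA} or \eqref{eq:conD} imply $\EE\le-\kappa\Delta$. Here $\kappa>0$ depends only on $n$, and $\Delta$ is the sup-norm distance from $x$, or from $(x,y)$, to the set consisting of $0$ and the one or two \emph{corners} defined in those lemmas. So the range $\Delta>Y$ contributes $O(e^{-\kappa Y/2})$ to \eqref{eq:siegel}, uniformly in $X$ and $S_1$. Fix $Y$ so that this contribution is less than $\eta$.

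The $t\omega$ whose parameters are within $Y$ of $0$ form a compact set. It therefore remains to show that, for large $X$ and $S_1$, every pair $(w,t\omega)$ as above with parameters within $Y$ of a corner is $S_1$-cyclic.

Near the corner in Case A, all $x_j-x_{j+1}$ equal $\ell+O(Y)$. In Case D we may assume, after interchanging $w$ and $w^*$ if necessary, that they all equal $2\ell+O(Y)$; here the conjugates of $T_{ij}$ are $O(X^2e^{x_i-x_j})$. In either case, for large $X$ we have $T_{ij}=0$ when $i\ge j+2$, and the entries $T_{j+1,j}$ have bounded conjugates. These entries are nonzero by irreducibility, so they lie in a finite subset of $F^*$ that does not depend on $X$.

Take $S_1$ so large that, at every $v\notin S_1$, this subset consists of units, all entries of $T$ are integral, and $\omega_v\in G(\OO_v)$ for all $\omega\in\Omega$. Then $\OO_v[T]e_1=\Lambda_v$, and $g_v$ preserves this lattice. Moreover $T^je_1\in W^{(n-1)}=e_1^\perp$ for $j\le n-2$. By \eqref{eq:euler}, the cyclic vector $e_1$ identifies $W$ with $W_a$ for some $a\in F^*$. Hence $(w,g)$ is $S_1$-cyclic.
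\end{proof}

\begin{remark}
This is an adelic form of the argument known as cutting off the cusp \cite{BG,SW,AS}. A general treatment of orbit counting over global fields is given in \cite{BSW2}. Proposition \ref{prop:mean} discards only the cyclic pairs, and not the whole rational orbits to which they belong. This is what allows it to detect nonmaximal orders.
\end{remark}

\section{Extensions with few unramified square classes}\label{sec:main}

All our applications come from the following theorem.

\begin{theorem}\label{thm:main}
Let $\LL$ be a local specification of degree $n\ge3$ over $F$.
\begin{enumerate}
\item[(a)] If $\nu<\gamma+u$, then infinitely many $S_n$-extensions $K/F$ realize $\LL$ and have $H(K/F)=\Gamma$.
\item[(b)] If $n$ is odd, then infinitely many realize $\LL$ and have $\#H(K/F)=2$.
\item[(c)] If $n$ is odd and $u\ge2$, then infinitely many realize $\LL$ and have $C^-\simeq\Z/2\Z$.
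\end{enumerate}
\end{theorem}

It is enough to find one such field for each $\LL$. Indeed, given finitely many, we can exclude them by adding a place that splits completely in all of them, with $L_v$ the unramified field of degree $n$. We use Case A for (a), and Case D for (b) and (c). In Case D we have $\nu=\gamma=0$. Put $\varepsilon=1/10$.

\subsection*{Local choices}
Enlarge $S_0$, using unramified algebras, so that it contains all places with $q_v\le2n+1$ and a place of each unramified splitting type. A subgroup of $S_n$ that meets every conjugacy class is $S_n$. So every \'etale $F$-algebra realizing $\LL$ is now a field, and an $S_n$-extension. Add one more place $v_0$, with $L_{v_0}=F_{v_0}^n$.

For each $v\in S_0$, choose a generator $\theta_v$ of $L_v$ lying in $L_v^{*2}$. At $v_0$ take
$$\theta_{v_0}=\bigl(1,(1+\varpi)^2,t_3^2,\dots,t_n^2\bigr),$$
where $1,t_3^2,\dots,t_n^2$ are units with distinct residues.

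Let $\mathcal W$ be a set of representatives for the quadratic spaces over $F$ of dimension $n$ and determinant $\delta$ that are isometric to $\Wsp$ at every $v\notin S_0$. It is finite by the Hasse--Minkowski theorem.

Call $b\in B(\OO_v)$ \emph{admissible} if $f$ is not a square modulo $\varpi$ and $f\notin\mathfrak M^2$ for every maximal ideal $\mathfrak M=(\varpi,h)$ of $\OO_v[x]$. This is a condition modulo $\varpi^2$. By Dedekind's criterion, in the form given in \cite{U}, it implies that $\OO_v[\theta]$ is the maximal order, and then $L$ is not evenly ramified.

The proportion $\lambda_v$ of admissible points is $1-O(q_v^{-2})$. Indeed, $f$ can be a square modulo $\varpi$ only for even $n\ge4$, and then with probability $q_v^{-n/2}$. If $h$ has degree $e$, then $f\in\mathfrak M^2$ requires $2e\le n$, and has probability $1/\#(\OO_v[x]/\mathfrak M^2)=q_v^{-3e}$. The one exception is $h=x$ in Case D, where the probability is $q_v^{-2}$. There are at most $q_v^e$ ideals $\mathfrak M$ for each $e$, which gives the estimate.

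Since $G$ is semisimple, $\prod_v\vol G(\OO_v)$ converges absolutely. So we can choose a finite set $S\supsetneq S_0$ with the following properties for every $W\in\mathcal W$. At each $v\notin S$, the lattice $\Lambda_v$ is unimodular, $J$ is a unit, and $V(\OO_v)$ and $B(\OO_v)$ have volume $1$. Moreover
\begin{equation}\label{eq:tails}
\prod_{v\notin S}\vol G(\OO_v)^{-1}<1+\varepsilon,\qquad\prod_{v\notin S}\lambda_v>1-\varepsilon .
\end{equation}
For $v\in S\smallsetminus S_0$ put $L_v=F_v^n$. Choose $\theta_v\in L_v$ whose coordinates are units with distinct residues, exactly two of them nonsquares.

For each $v\in S$, the element $\theta_v$ gives a point $b_v\in B^\circ(F_v)$; in Case D we choose a square root $c$ of its norm. Using the polynomial of $\theta_v$, put
$$U_v(W)=\{\alpha\in U(L_v):W_\alpha\simeq W\otimes F_v\}.$$
For $\alpha\in U(L_v)$ we have $W_{\alpha\theta_v}\simeq W_\alpha$. For $v\in S_0$ this is because $\theta_v$ is a square. For $v\notin S_0$, both spaces are isometric to $\Wsp$ by Lemma \ref{lem:lattice}(a).

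\begin{lemma}\label{lem:mass}
We have $\displaystyle\sum_{W\in\mathcal W}\ \prod_{v\in S}2^{1-m_v}\#U_v(W)\le2^{\nu-u-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:U}, $\prod_{v\in S}2^{1-m_v}\#U(L_v)=2^{\nu-u}$. A tuple $(\alpha_v)\in\prod_{v\in S}U(L_v)$ lies in $\prod_{v\in S}U_v(W)$ for at most one $W$. When it does, Hilbert reciprocity determines the Hasse invariant of $W_{\alpha_{v_0}}$ in terms of the other components. So it suffices to show that each Hasse invariant occurs for exactly half of $U(L_{v_0})$.

An element of $U(L_{v_0})$ is represented by units $(\alpha_1,\dots,\alpha_n)$ with square product, and $W_\alpha$ is diagonal with entries $\alpha_i/f'(\theta_i)$. The first two entries have valuation $-1$ and the others are units. Hence $W_\alpha\simeq W_1$ if and only if $\alpha_1\alpha_2$ is a square. Since $n\ge3$, this happens for exactly half of the classes.
\end{proof}

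\subsection*{The test functions}
For $v\in S$, choose a small open neighborhood $\Sigma_v\subseteq B^\circ(F_v)$ of $b_v$, compact if $v$ is finite. The polynomial of $b\in\Sigma_v$ then has a root $\theta_b\in L_v$ that is close to $\theta_v$ and depends analytically on $b$. We use it to identify the algebra of $b$ with $L_v$.

Square classes and isometry classes are open. So after shrinking $\Sigma_v$, we may assume that $\theta_b/\theta_v$ is a square and that the isometry class of each $W_\alpha$ is independent of $b$. By Lemmas \ref{lem:orbits} and \ref{lem:jac}, we may also assume that for each $W\in\mathcal W$ and $\alpha\in U_v(W)$ there is an analytic section $w_\alpha:\Sigma_v\to V(F_v)$ all of whose values have class $\alpha$.

For finite $v\in S$, let $\psi_v$ be the indicator function of $\Sigma_v$. For archimedean $v$, let $\psi_v\ge0$ be a nonzero continuous function with compact support in $\Sigma_v$. Put
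$$P=\prod_{v\in S}\int\psi_v,\qquad\psi_X(b)=\prod_{v\mid\infty}\psi_v(X^{-1}b).$$

Fix $W\in\mathcal W$. For $v\in S$, choose a compactly supported continuous function $\phi_v\ge0$ on $\tG(F_v)$, locally constant if $v$ is finite, with integral $1$ on each of the two cosets of $G(F_v)$. For $w\in V(F_v)$ with $b=\pi(w)\in\Sigma_v$, define
$$\Phi_v(w)=2^{-m_v}\,\psi_v(b)\sum_{\alpha\in U_v(W)}\ \sum_{\substack{h\in\tG(F_v)\\h\,w_\alpha(b)=w}}\phi_v(h),$$
and put $\Phi_v=0$ elsewhere. This is a sum of pushforwards along local homeomorphisms. So it is continuous with compact support, and locally constant if $v$ is finite. Lemmas \ref{lem:jac} and \ref{lem:orbits} give
\begin{align}
\int_{V(F_v)}\Phi_v&=|J|_v\,2^{1-m_v}\,\#U_v(W)\int\psi_v,\label{eq:int}\\
\int_{G(F_v)}\Phi_v(g^{-1}w)\,dg&=\psi_v(b)\qquad\text{if the class of $w$ lies in }U(L_v).\label{eq:orb}
\end{align}
For $v\notin S$, let $\Phi_v$ be the indicator function of $V(\OO_v)$ divided by $\vol G(\OO_v)$. Put $\Phi_W=\prod_v\Phi_v$.

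Let $h_0=2^\gamma$ in Case A and $h_0=2$ in Case D, so that $\tau=2^{1-\gamma}h_0$ in both cases. By \eqref{eq:tails}, \eqref{eq:int}, Lemma \ref{lem:mass} and the product formula for $J$,
\begin{equation}\label{eq:total}
\sum_{W\in\mathcal W}\tau\int\Phi_W\le(1+\varepsilon)\,2^{\nu-\gamma-u}\,h_0P .
\end{equation}
Finally, choose $S_1\supseteq S$ so that Proposition \ref{prop:mean} holds for every $\Phi_W$, with $\eta=\varepsilon P/\#\mathcal W$.

\subsection*{The family}
Let $\mathcal F$ be the set of $b\in B(F)$ that lie in $\Sigma_v$ for finite $v\in S$, are integral outside $S$, and are admissible at every $v\in S_1\smallsetminus S$. It is a finite union of cosets of a lattice, so
\begin{equation}\label{eq:size}
\lim_{X\to\infty}X^{-dN}\sum_{b\in\mathcal F}\psi_X(b)=P\prod_{v\in S_1\smallsetminus S}\lambda_v>(1-\varepsilon)P .
\end{equation}
If $b\in\mathcal F$ and $\psi_X(b)\ne0$, then $K=F[x]/(f)$ is an $S_n$-extension realizing $\LL$. Put $H_0=\Gamma$ in Case A and $H_0=\{1,\theta\}$ in Case D. Since $\theta$ is not a square at the places of $S\smallsetminus S_0$, the subgroup $H_0$ of $K^*/K^{*2}$ has order $h_0$.

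Call $b$ \emph{good} if $\OO_v[\theta]$ is maximal for all $v\notin S$ and $H(K/F)=H_0$. Otherwise call it \emph{bad}.

\begin{lemma}\label{lem:bad}
The points over a bad $b$ contribute at least $h_0\psi_X(b)$ to
$$\sum_{W\in\mathcal W}\int_{G(F)\backslash G(\A)}\ \sideset{}{'}\sum_w\Phi_W(X^{-1}g^{-1}w)\,dg .$$
\end{lemma}

\begin{proof}
Consider a class $\alpha\in K^*/K^{*2}$ that lies in $U(L_v)$ for all $v\in S$. Suppose that $W_\alpha$ is isometric to some $W\in\mathcal W$ and, in Case D, that $W_{\alpha\theta}\simeq W$ as well. By Lemma \ref{lem:orbits}, $\alpha$ gives a $\tG(F)$-orbit with stabilizer of order $2$. By unfolding, its contribution is the average of two integrals
$$\int\Phi_W(X^{-1}g^{-1}w)\,dg,$$
with $w$ in the orbit, each taken over the $g\in G(\A)$ for which $(w,g)$ is not $S_1$-cyclic.

Suppose that for each $v\notin S$ we are given a $\theta$-stable unimodular lattice $I_v$ in $W_\alpha\otimes F_v$, equal to $\OO_v[\theta]$ for almost all $v$. In Case D, choose also a unimodular lattice $I_v'\supseteq I_v$ in $W_{\alpha\theta}\otimes F_v$, by Lemma \ref{lem:lattice}(c). For any $w$ in the orbit, these lattices determine cosets $g_vG(\OO_v)$ with $g_v^{-1}w\in V(\OO_v)$, and they decide whether $(w,g)$ is $S_1$-cyclic. If it is not, then \eqref{eq:orb} and the normalization of $\Phi_v$ outside $S$ show that $\alpha$ contributes at least $\psi_X(b)$. So it is enough to find $h_0$ classes that admit such noncyclic systems of lattices.

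\smallskip
\emph{Suppose first that $\OO_v[\theta]$ is maximal for all $v\notin S$.} Then $H_0\subseteq H(K/F)$. This needs checking only for $\theta$ in Case D, at a place $v\notin S$ dividing $c$. Maximality gives $v\nmid a_{n-1}$. So $0$ is a simple root of $f$ modulo $\varpi$, and $\theta$ has valuation $2v(c)$ in one factor and is a unit in the others.

Since $b$ is bad, $H_0$ is a proper subgroup of $H(K/F)$, and there are at least $h_0$ classes $\alpha\in H(K/F)\smallsetminus H_0$. At $v\notin S$ each of them is a unit times a square, so Lemma \ref{lem:lattice}(a) provides the lattices $I_v$. Hence $W_\alpha$ is isometric to a member of $\mathcal W$. In Case D the same argument applies to $\alpha\theta$, so $W_{\alpha\theta}\simeq W_\alpha$ at all places, and therefore over $F$.

If the resulting pair were $S_1$-cyclic, then $\alpha$ (or possibly $\alpha\theta$, in Case D) would be represented by some $a\in F^*$ that is a unit outside $S_1$. For odd $n$, taking norms shows that $a$ is a square. For even $n$, the element $a$ has even valuation at each $v\in S_1\smallsetminus S_0$, because it is unramified in $K\otimes F_v$ and this algebra is not evenly ramified; thus $a\in\Gamma$. Either way $\alpha\in H_0$, a contradiction.

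\smallskip
\emph{Suppose next that $\OO_{v_1}[\theta]$ is not maximal for some $v_1\notin S$.} By admissibility, $v_1\notin S_1$. This time we use the $h_0$ classes of $H_0$, which give orbits for $\Wsp$ by \eqref{eq:sp}.

Let $\alpha=a\in\Gamma$. For $v\notin S$, take for $I_v$ the scalar multiple of $\OO_v[\theta]$ that is unimodular in $W_a$, except that at $v_1$ we use the corresponding multiple of the lattice $I$ of Lemma \ref{lem:lattice}(b). A $K$-linear isometry $W_{a'}\to W_a$ with $a'\in F^*$ is multiplication by some $e\in K$ with $e^2\in F$. Since $K/F$ has no quadratic subextension, $e\in F$. But $I$ is not a scalar multiple of $\OO_{v_1}[\theta]$, since the two lattices are distinct and both are unimodular in $W_1$. In Case D, the second alternative in the definition of cyclicity is also impossible: if $\theta\in F^*K^{*2}$, taking norms would show that $\theta$ is a square. So the pair is not $S_1$-cyclic.

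The remaining class $\theta$ in Case D is obtained from the class $1$ by the involution $(w,g',g'')\mapsto(w^*,g'',g')$. This preserves $b$, integrality and cyclicity, and it multiplies the class by $\theta$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Combining Proposition \ref{prop:mean}, \eqref{eq:total}, \eqref{eq:size} and Lemma \ref{lem:bad} gives
\begin{equation}\label{eq:ratio}
\limsup_{X\to\infty}\frac{\sum_{b\text{ bad}}\psi_X(b)}{\sum_{b\in\mathcal F}\psi_X(b)}\le\frac{(1+\varepsilon)2^{\nu-\gamma-u}+\varepsilon}{1-\varepsilon}.
\end{equation}
When $\nu<\gamma+u$, the right side is at most $13/18$. So good points exist, which proves (a) and (b).

For (c), the right side of \eqref{eq:ratio} is at most $5/12$, which is less than $1/2$. For $b\in\mathcal F$, define the product of Legendre symbols
$$\chi(b)=\prod_{v\notin S,\ v\mid c}\Bigl(\frac{a_{n-1}}{v}\Bigr)^{v(c)}\in\{0,\pm1\}.$$
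We claim that
\begin{equation}\label{eq:chi}
\sum_{b\in\mathcal F}\chi(b)\psi_X(b)=o(X^{dN}).
\end{equation}
Since $\sum_v1/q_v$ diverges, the $c$ that have no $v\notin S_1$ with $v(c)=1$ have density zero, and we may ignore them. Fix any other $c$, and fix $a_1,\dots,a_{n-2}$. Regard $\chi(b)1_{\mathcal F}(b)$ as a function of $a_{n-1}$, which ranges over a fixed fractional ideal. This function is periodic modulo $Qc\,\OO_F$, for a positive integer $Q$ independent of the fixed coordinates. Its mean is zero by the Chinese remainder theorem, since its factor at $v$ is a Legendre symbol. The lattice $Qc\,\OO_F$ has a fundamental domain of diameter $O(X^n)$, whereas $\psi_X$ is a uniformly continuous function of $a_{n-1}/X^{2n-2}$. As $n<2n-2$, the sum over $a_{n-1}$ is $o(X^{d(2n-2)})$, uniformly in the fixed coordinates. This proves \eqref{eq:chi}.

If every good $b$ had $\chi(b)=1$, the weighted mean of $\chi$ would have lower limit at least $7/12-5/12$, contrary to \eqref{eq:chi}. Since $\chi(b)\ne0$ for good $b$, some good $b$ has $\chi(b)=-1$.

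For this $b$, write $(\theta)=\mathfrak c^2$. We compute the Artin symbol of $\mathfrak c$ in $K(\sqrt\theta)/K$. The primes over $S_0$ split, and those over $S\smallsetminus S_0$ do not divide $\mathfrak c$. Over a place $v\notin S$ dividing $c$ there is exactly one prime dividing $\mathfrak c$. It has completion $F_v$ and occurs to the power $v(c)$. In that completion $c^2=\theta(a_{n-1}+a_{n-2}\theta+\cdots)$, so $\theta$ and $a_{n-1}$ have the same square class. Hence the Artin symbol is $\chi(b)=-1$.

By \eqref{eq:split}, $C^-$ is cyclic, and $\theta$ gives its nontrivial quadratic character. So the component of $[\mathfrak c]$ in $C^-$ is a generator. Since $\mathfrak c^2$ is principal, $C^-\simeq\Z/2\Z$. \qed

\section{Exact $2$-ranks and $2$-class groups}\label{sec:groups}

\subsection*{Odd degree}

\begin{theorem}\label{thm:odd}
Let $n\ge3$ be odd and let $\LL$ be a local specification over $F$. Each of the following holds for infinitely many $S_n$-extensions $K/F$ realizing $\LL$:
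\begin{enumerate}
\item[(a)] $C_K[2^\infty]\simeq C_F[2^\infty]$;
\item[(b)] $\rk_2C_K=\rk_2C_F+1$;
\item[(c)] $C_K[2^\infty]\simeq C_F[2^\infty]\times\Z/2\Z$, provided that $(F,L_\infty)\ne(\Q,\R\times\mathbb C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\nu=\gamma=0$, and $u=1$ only in the case excluded in (c). Apply Theorem \ref{thm:main} and \eqref{eq:split}.
\end{proof}

\begin{corollary}\label{cor:tower}
Let $n\ge3$ be odd with at least $r$ prime factors, counted with multiplicity. Then infinitely many totally real fields of degree $n$ have $2$-class group $(\Z/2\Z)^r$.
\end{corollary}

\begin{proof}
For $r=0$ use (a). Otherwise write $n=n_1\cdots n_r$ with all $n_j\ge3$, and apply (c) $r$ times, requiring the real places to split completely at each step.
\end{proof}

\subsection*{Even degree}
Now let $F=\Q$. Then $H(K/\Q)=H(K)$, and $u=r_1+r_2-1$ for fields of signature $(r_1,r_2)$.

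\begin{theorem}\label{thm:even}
Let $\LL$ be a local specification over $\Q$ of even degree $n\ge4$. If $n=4$, assume that $\nu<\gamma+u$. Then the $2$-ranks of the class groups of the $S_n$-fields realizing $\LL$ are exactly the integers $\ge\gamma$, and each occurs infinitely often.
\end{theorem}

\begin{proof}
The $2$-rank is at least $\gamma$ because $\Gamma$ embeds in $H(K)$.

We check that $\nu<\gamma+u$ when $n\ge6$. There are at least $\nu-1$ odd primes $p$ with $L_p$ evenly ramified. The corresponding numbers $(-1)^{(p-1)/2}p$ satisfy the conditions defining $\Gamma$ at all finite places. If $r_1=0$, it follows that $\gamma\ge\nu-1$, while $u\ge2$. If $r_1>0$, the positive products of these numbers give $\gamma\ge\nu-2$, while $u\ge3$.

So the rank $\gamma$ occurs infinitely often by Theorem \ref{thm:main}(a). Now add to $\LL$ a new prime $p\equiv1\pmod4$ with $L_p=\Q_p(\sqrt p)^{n/2}$. This replaces $\Gamma$ by $\Gamma\times\langle p\rangle$, and so increases both $\gamma$ and $\nu$ by $1$. Repeating this gives every larger rank.
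\end{proof}

\begin{theorem}\label{thm:groups}
Let $n\ge4$ be even and let $A$ be a finite abelian $2$-group of exponent dividing $n$. In each signature, infinitely many $S_n$-fields $K$ have $C_K[2^\infty]\simeq A$.
\end{theorem}

\begin{proof}
Write $A=\prod_{i=1}^r\Z/e_i\Z$ with all $e_i\ge2$. Choose distinct primes $p_i\equiv1\pmod{2e_i}$ that are squares modulo one another. Let $M_i$ be the real cyclic field of degree $e_i$ and conductor $p_i$. Its completion at $p=p_i$ is $\Q_p(\varpi^{1/e_i})$ for some uniformizer $\varpi$. With $t$ a primitive root modulo $p$, put
$$L_p=\Q_p\bigl((t\varpi)^{1/e_i}\bigr)\times\Q_p(\varpi^{1/e_i})^{n/e_i-1}.$$
Put $L_2=\Q_2^n$, and let $L_\infty$ have the given signature. Then $\Gamma=\langle p_1,\dots,p_r\rangle$ and $\nu=\gamma=r$. So Theorem \ref{thm:main}(a) gives infinitely many $K$ with $\rk_2C_K=r$.

Each $KM_i/K$ is everywhere unramified: of the primes over $p_i$, the first is inert and the others split completely. Since $K$ meets $M_1\cdots M_r$ only in $\Q$, the Artin map gives a surjection $C_K[2^\infty]\to A$.

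Write $p_i\OO_K=\mathfrak a_i^2$. Every prime over $p_i$ occurs in $\mathfrak a_i$ to the power $e_i/2$, so the Artin symbol of $\mathfrak a_i$ in $KM_i/K$ has order $2$. For $j\ne i$, its symbol in $KM_j/K$ is that of $p_i^{n/2}$ in $M_j/\Q$. This is trivial, because $p_i$ is a square modulo $p_j$ and $e_j\mid n$. Thus $C_K[2]\to A[2]$ is surjective. Both groups have order $2^r$, so this map is injective, and hence so is $C_K[2^\infty]\to A$.
\end{proof}

\section{Witt equivalence classes}\label{sec:witt}

We use the following classification \cite{Sz1}; see also \cite{KC}. Two number fields are Witt equivalent if and only if they have the same degree, the same number of real places and the same level, and there is a bijection between their dyadic primes preserving local degrees and local levels.

A dyadic field not containing $i=\sqrt{-1}$ has level $4$ or $2$ according as its degree is odd or even. A totally complex number field not containing $i$ has level $4$ if some dyadic degree is odd, and level $2$ otherwise. So a Witt equivalence class is determined by the signature, the dyadic degrees $n_1,\dots,n_k$, and the knowledge of which of the field and its dyadic completions contain $i$.

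\begin{theorem}\label{thm:witt}
Consider a Witt equivalence class of number fields of degree $n$. Put $\rho_0=1$ if it satisfies Conner's level condition, and $\rho_0=0$ otherwise. Then the least $2$-rank of the class group of a field in the class is $\rho_0$.

Moreover, if $n\ge4$ is even and the level is not $1$, then every integer $\ge\rho_0$ is the $2$-rank for infinitely many fields in the class. If $n\ge3$ is odd, the same is true of $0$ and $1$.
\end{theorem}

\begin{proof}
Under the level condition, $K(i)/K$ is an unramified quadratic extension. So the $2$-rank is always at least $\rho_0$.

Suppose that $n\ge3$ and the level is not $1$. Take $F=\Q$ and $S_0=\{\infty,2\}$, and let $L_\infty$ have the required signature. Let $L_2$ be a product of fields of degrees $n_j$, where the $j$th factor is unramified over $\Q_2(i)$ if it is required to contain $i$, and unramified over $\Q_2$ otherwise. An $S_n$-field does not contain $i$, so every $S_n$-field realizing this specification lies in the given class. For odd $n$ we conclude by Theorem \ref{thm:odd}.

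For even $n$ we have $\Gamma\subseteq\langle-1,2\rangle$. Since $\Q_2(\zeta_8)/\Q_2$ is totally ramified of degree $4$, neither $2$ nor $-2$ is unramified in $L_2$. The class $-1$ is unramified in $L_2$ exactly when every factor contains $i$, which is also exactly when $\nu=1$. It is unramified in $L_\infty$ exactly when $r_1=0$. Hence $\gamma=\rho_0$. Furthermore $\nu=\gamma$ unless $\nu=1$ and $r_1>0$, in which case $u\ge2$. So $\nu<\gamma+u$ in all cases, and Theorem \ref{thm:even} applies.

Suppose next that the level is $1$ and $n\ge6$. Take $F=\Q(i)$, and let $S_0$ consist of its complex place and its dyadic place. At the dyadic place, prescribe the product of the unramified extensions of $\Q_2(i)$ of degrees $n_j/2$. This is a specification of degree $n/2\ge3$ with $\nu=0$ and $\Gamma\subseteq H(F)=1$. Theorem \ref{thm:main}(a) gives fields $K$ in the class with $H(K)=H(K/F)=1$.

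It remains to treat $n\le2$ and the quartic classes of level $1$. The field $\Q$ has class number $1$. The seven quadratic classes are represented by $\Q(\sqrt m)$ for $m=-1,\pm2,\pm7,\pm17$. All of these have class number $1$ except $\Q(\sqrt{-17})$, which satisfies the level condition and has $2$-rank $1$. The two quartic classes of level $1$ are represented by $\Q(\zeta_8)$ and $\Q(i,\sqrt{-7})$, both of class number $1$.
\end{proof}

\begin{remark}
Fields of large $2$-rank in Witt equivalence classes of even degree were constructed by Szymiczek \cite{Sz2}, also by prescribing completions. That construction gives lower bounds only. The upper bounds come from Theorem \ref{thm:main}.
\end{remark}

\appendix

\section{Two inequalities}\label{app}

Let $n\ge3$ and $\ell>0$. Let $x,y\in\R^n$ be nonincreasing sequences with $x_{n+1-i}=-x_i$ and $y_{n+1-i}=-y_i$. Distances are taken in the sup norm, and $\kappa>0$ denotes a constant depending only on $n$.

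\begin{lemma}\label{lem:A}
Assume \eqref{eq:conA}. Define the corner by $x_i=(\frac{n+1}2-i)\ell$, and let $\Delta$ be the distance from $x$ to the nearer of $0$ and the corner. Then
$$\EE=\sum_{i\le j}(x_i+x_j-\ell)_+-\sum_{i<j}(x_i+x_j)_+\le-\kappa\Delta .$$
\end{lemma}

\begin{proof}
Put $h_i=x_i-x_{i+1}$, so that $0\le h_i=h_{n-i}\le\ell$. Substituting $k=n+1-j$ gives $\EE=\sum_{i\le n/2}\EE_i$, where
$$\EE_i=(2x_i-\ell)_+-\sum_{k=i+1}^{n-i}\min(x_i-x_k,\ell).$$
The $k$th term of the sum is at least $\max(h_i,h_{k-1})$, and $\sum_{k=i+1}^{n-i}h_{k-1}=2x_i-h_i$. So $\EE_i\le h_i-\ell$ if $2x_i>\ell$, and in all cases $\EE_i\le0$.

It remains to estimate $\EE_1$. If $2x_1\le\ell$, the term $k=n-1$ gives $\EE_1\le-x_1$, and $x_1$ is the distance to $0$. If $2x_1>\ell$, use the lower bound $h_1$ in place of $h_{k-1}$ for a single $k$. This gives $\EE_1\le h_{k-1}-\ell$ for every $k$ with $2\le k\le n-1$. Since $h_{n-1}=h_1$, we get $\EE_1\le-\max_j(\ell-h_j)$. The distance to the corner is at most $n\max_j(\ell-h_j)$.
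\end{proof}

\begin{lemma}\label{lem:D}
Let $n=2s+1$ and assume \eqref{eq:conD}. Define one corner by $x_i=(n+1-2i)\ell$ and $y_i=(n-2i)\ell$ for $i\le s$, and the other by interchanging $x$ and $y$. Let $\Delta$ be the distance from $(x,y)$ to the nearest of $0$ and the two corners. Then
$$\EE=\sum_{i,j}(x_i-y_j-\ell)_+-\sum_{i<j}\bigl((x_i+x_j)_++(y_i+y_j)_+\bigr)\le-\kappa\Delta .$$
\end{lemma}

\begin{proof}
Put $z_i=(x_i+y_i)/2$ and $h_i=z_i-z_{i+1}\le2\ell$. Note that $h_s=h_{s+1}=z_s$. For $i<j$ put
$$\sigma_{ij}=\tfrac12\min(x_i-y_j,\ell)+\tfrac12\min(y_i-x_j,\ell),$$
so that $\sigma_{ij}=\sigma_{n+1-j,\,n+1-i}$.

In the first sum defining $\EE$, the terms with $i\ge j$ vanish, and the sum is symmetric in $x$ and $y$. It therefore equals $\sum_{i<j}(z_i-z_j-\sigma_{ij})$. The second sum equals $\sum_{i<j}(z_i-z_j)-2\sum_{i\le s}z_i$. Hence $\EE=\sum_{i\le s}\EE_i$, where
$$\EE_i=2z_i-\sigma_{i,n+1-i}-2\sum_{j=i+1}^{n-i}\sigma_{ij}.$$

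The numbers $x_i-y_j$ and $y_i-x_j$ have mean $z_i-z_j$ and differ by at most $2\ell$. So
\begin{equation}\label{eq:sigma}
\sigma_{ij}\ge\min\bigl(\tfrac12(z_i-z_j),\ell\bigr)\ge\tfrac12\max(h_i,h_{j-1}).
\end{equation}
For $i<s$, apply $2\sigma_{ij}\ge h_{j-1}$ to the terms with $j\ne s+1,s+2$. Since $\sum_{j=i+1}^{n-i}h_{j-1}=2z_i-h_i$, this gives
\begin{equation}\label{eq:row}
\EE_i\le h_i+2z_s-\sigma_{i,n+1-i}-2\sigma_{i,s+1}-2\sigma_{i,s+2}\qquad(i<s).
\end{equation}
By symmetry and the last inequality of \eqref{eq:conD}, we may assume that $y_s\le\ell$.

\emph{Suppose $x_s\le\ell$.} Then $\sigma_{s,s+1}=z_s$ and $\sigma_{s,s+2}\ge z_s$, so $\EE_s\le-z_s$. For $i<s$ and $j\in\{s+1,s+2\}$, \eqref{eq:sigma} gives
$$\sigma_{ij}\ge\min\bigl(\tfrac12(h_i+z_s),\ell\bigr)\ge\tfrac12z_s+\tfrac14h_i .$$
So $\EE_i\le-\sigma_{i,n+1-i}\le-h_i/2$ by \eqref{eq:row}. Summing gives $\EE\le-z_1/2$, and the distance to $0$ is at most $2z_1$.

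\emph{Suppose $x_s>\ell$.} Then $\EE_s=x_s-2\ell$. For $i<s$ we have $\sigma_{i,n+1-i}=\sigma_{i,s+2}=\ell$ and $2\sigma_{i,s+1}\ge\ell+y_s$. So \eqref{eq:row} gives $\EE_i\le h_i+x_s-4\ell\le h_i-2\ell$. Thus
$$\EE\le-(2\ell-x_s)-\sum_{i<s}(2\ell-h_i).$$
By \eqref{eq:conD}, we have $0\le\ell-y_s\le2\ell-x_s$, and each of $x_i-x_{i+1}$ and $y_i-y_{i+1}$ is within $2(2\ell-h_i)$ of $2\ell$. So the distance to the first corner is at most $-2\EE$.
\end{proof}

\end{document}
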